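# A short proof of the sub-Fibonacci bounds for numerical semigroups, with the exact growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that two sequences measuring the deviation of numerical semigroup counts from the Fibonacci recurrence have exponential growth rates between $1.51519$ and $1.54930$. We give a short, self-contained proof that uses no graph homomorphism inequality and no computer calculation. It shows that both rates equal the lower endpoint, as Zhu conjectured.

## 1. Introduction

A *numerical semigroup* is a subset $\Lambda\subseteq\{0,1,2,\dots\}$ that contains $0$, is closed under addition, and has finite complement. The elements of the complement are its *gaps*, and their number is its *genus* $g$. We write $m$ for the least positive element (the *multiplicity*) and $f$ for the largest gap. The *depth* is $\lceil (f+1)/m\rceil$.

Among the $n_g$ numerical semigroups of genus $g$, let $t_g$ have depth at most $3$ and $\hat n_g$ have depth at least $4$. For $g\ge3$ put $s_g=t_g-t_{g-1}-t_{g-2}$. Throughout, $x$ is the positive root of

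$$
(x^2+x^3)(x+x^2+x^3)=1, \tag{1}
$$

and $r=1/x\approx1.51519$. The left side of (1) exceeds $1.0001$ at $0.66$, so $x<0.66$.

### Previous results

Zhai [10] proved that $n_g\sim S\varphi^g$, where $S>0$ is a constant and $\varphi$ is the golden ratio. Bacher [1] reproved this using transfer matrices. He showed that $s_g$ and $\hat n_g$ have growth rates less than $\varphi$, and that the rate of $s_g$ is at least $r$. The best bounds I know of are those of Zhu's main theorem.

**Theorem A** (Zhu [12, Theorem 1.5]). *Let $r'\approx1.54930$ be the reciprocal of the positive root of $y^4(y+1)^2(y^4+2y^3+y^2+1)=1$. Then*

$$
r\le\limsup_{g\to\infty}s_g^{1/g}\le\limsup_{g\to\infty}\hat n_g^{1/g}\le r'.
$$

Zhu conjectured that both $s_g^{1/g}$ and $\hat n_g^{1/g}$ converge to $r$ [12, §7.3, part (a) of the conjecture]. His proof of the upper bound has five cases. It uses an auxiliary notion of depth, a clustering argument, a standardization map on words, a numerical check by software, and Zhao's inequality for weighted graph homomorphisms [11].

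Li [4] adapted this method, again with Zhao's inequality, to count semigroups by their largest gap. Liu's recent computer-assisted proof that $n_{g+1}\ge n_g$ [5] also estimates families of large depth, but aims at explicit constants rather than the growth rate. I know of no earlier simplification of the proof of Theorem A.

### What is new

**Theorem B.** *There are constants $c,K>0$ such that, for all $g\ge7$,*

$$
c\,r^g\le\min(s_g,\hat n_g),\qquad s_g+\hat n_g\le r^g\exp\bigl(Kg^{2/3}\log g\bigr).
$$

*In particular, $\lim s_g^{1/g}=\lim\hat n_g^{1/g}=r$.*

Since $r<r'$, this contains all three inequalities of Theorem A. It also proves the conjecture just mentioned.

The upper bound has two steps. If $d$ is a gap, then every pair $\{a,d-a\}$ with $0\le a\le d$ contains a gap. Lemma 1 sorts the semigroups into subexponentially many classes so that, for a suitable $d$, each such pair contains a gap *common to the whole class*. Lemma 2 then bounds the size of a class by a product over disjoint pairs of residues.

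These two elementary lemmas replace all the tools listed above. No separate comparison of $s_g$ with $\hat n_g$ is needed, and no outside result is used.

### Borrowed ideas

The encoding in Section 2 is due to Kunz [3] and Rosales et al. [6]. The interpretation of $s_g$, the family giving its lower bound, and the pairing of residues by reflection appear in [1, 12]. Both of those papers also use the constraints from several large gaps at once. The sets $P$, $B$ and $C$ in Lemma 1 follow the container method of Kleitman–Winston [2] and Sapozhenko [8]; see the survey [7]. For general background on numerical semigroups, see [9].

## 2. Kunz words and the lower bound

Let $\Lambda$ have genus $g\ge1$. For $0\le a\le f$, at least one of $a$ and $f-a$ is a gap. Hence $f<2g$ and $m\le f+1\le2g$.

For $1\le i<m$, let $w_i=w_i(\Lambda)\ge1$ be the number of gaps congruent to $i$ modulo $m$. Since $\Lambda+m\subseteq\Lambda$, these gaps are $i,\,i+m,\dots,i+(w_i-1)m$. So the *Kunz word* $w_1\cdots w_{m-1}$ determines $\Lambda$. The sum of its letters is the genus, and its largest letter is the depth.

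Closure under addition need only be checked on the elements $i+w_im$. Thus a word of $m-1$ positive integers is a Kunz word exactly when

$$
w_i+w_j\ge w_{i+j}\quad(i+j<m),\qquad w_i+w_j+1\ge w_{i+j-m}\quad(i+j>m). \tag{2}
$$

For a word on $\{1,2,3\}$, condition (2) only forbids having $w_i=w_j=1$ and $w_{i+j}=3$. Appending or deleting a final $1$ or $2$ does not affect this. So, of the $t_g$ Kunz words on $\{1,2,3\}$ with sum $g\ge3$, exactly $t_{g-1}$ end in $1$ and $t_{g-2}$ end in $2$. The remaining $s_g$ end in $3$, and these correspond to the semigroups with $f=3m-1$. Depth at least $4$ means $f>3m-1$. Therefore

$$
s_g+\hat n_g=\#\{\Lambda\text{ of genus }g:\ f\ge3m-1\}. \tag{3}
$$

**Proof of the lower bound in Theorem B.** Consider the words $u$ that consist, for some $\ell\ge0$, of $\ell$ letters from $\{2,3\}$ followed by $\ell$ letters from $\{1,2,3\}$. Let $L_g$ be the number of these words with sum $g$. We claim that appending a $3$ or prepending a $4$ gives a Kunz word, with $m=2\ell+2$.

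- In $u3$, if $w_i=w_j=1$ then $i+j\ge m$. So (2) holds.
- In $4u$, if $w_i=w_j=1$ then $i+j\ge m+2$. So $w_i+w_j\ge3$ whenever $i+j\le m+1$. This gives (2), because $w_1=4$ and all other letters are at most $3$.

Hence $s_{g+3}\ge L_g$ and $\hat n_{g+4}\ge L_g$. Moreover,

$$
\sum_{g\ge0}L_gy^g=\frac1{1-(y^2+y^3)(y+y^2+y^3)}=\frac1{1-y^3-2y^4-2y^5-y^6}.
$$

So $L_g>0$ for $g\ge3$, and $L_g=L_{g-3}+2L_{g-4}+2L_{g-5}+L_{g-6}$ for $g\ge6$. By (1), the sequence $r^g$ satisfies the same recurrence. Induction gives $L_g\ge c_0r^g$ for all $g\ge3$, where $c_0=\min_{3\le j\le8}L_jr^{-j}>0$. ∎

## 3. Sorting semigroups into few classes

For sets of integers we write $X\pm Y=\{a\pm b:a\in X,\ b\in Y\}$.

**Lemma 1.** *The numerical semigroups of genus $g\ge2$ can be partitioned into $\exp(O(g^{2/3}\log g))$ classes with the following property. For each class there is an integer $d>0$ such that any two members $\Lambda,\Lambda'$, possibly equal,*

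- *(a) have the same $m$ and the same $f$;*
- *(b) have the same gaps greater than $d$;*
- *(c) satisfy $d\notin\Lambda+\Lambda'$.*

**Proof.** Put $k=\lfloor g^{1/3}\rfloor$ and $U=\{0,1,\dots,2g-1\}$. Given $\Lambda$, let $Q\subseteq U$ be the set of its $k^2$ largest gaps. For $P\subseteq\Lambda\cap U$, define

$$
B(P)=U\setminus(Q-P).
$$

This set contains $\Lambda\cap U$, because no gap is a sum of two elements of $\Lambda$.

Choose $P$ to minimize $|B(P)|+k|P|$, and write $B=B(P)$. Comparing $P$ with the empty set gives $|P|\le2g/k$. Comparing $P$ with $P\cup\{a\}$ gives $|B\cap(Q-a)|\le k$ for every $a\in\Lambda\cap U$. Hence

$$
\Lambda\cap U\ \subseteq\ C:=\{a\in B:\ |B\cap(Q-a)|\le k\}.
$$

By the definition of $C$, at most $k|C|\le2gk$ ordered pairs of elements of $C$ have their sum in $Q$. Since $|Q|=k^2$, we can choose $d\in Q$ such that

$$
E:=C\cap(d-C)
$$

has at most $2g/k$ elements.

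Give $\Lambda$ the label $(m,\,f,\,d,\,P,\,Q,\,\Lambda\cap E)$, and group the semigroups by label. A label consists of three positive integers at most $2g$ and three subsets of $U$ of size $O(g^{2/3})$. So there are $\exp(O(g^{2/3}\log g))$ classes.

Suppose $\Lambda$ and $\Lambda'$ have the same label. Then they have the same sets $B$, $C$ and $E$. Property (a) is immediate. Property (b) holds because the gaps greater than $d$ are the elements of $Q$ greater than $d$.

For (c), suppose $d=a+b$ with $a\in\Lambda$ and $b\in\Lambda'$. Both $a$ and $b$ lie in $U$, hence in $C$. Thus $b\in\Lambda'\cap E=\Lambda\cap E$. This gives $d=a+b\in\Lambda$, which is impossible because $d$ is a gap. ∎

## 4. Counting one class

**Lemma 2.** *A class $\mathcal F$ from Lemma 1 with $f\ge3m-1$ has at most $54\,r^g$ members.*

**Proof.** In this proof a *residue* is an element of $\{1,\dots,m-1\}$, and congruences are modulo $m$. Two distinct residues $i,j$ form a *$d$-pair* if $i+j\equiv d$. The $d$-pairs are disjoint. They cover all residues except those with $i\equiv d$ or $2i\equiv d$, of which there are at most three. We define *$f$-pairs* in the same way, and the same remarks apply to them.

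*Step 1: truncate the Kunz words.* For each residue $i$ and each $\Lambda\in\mathcal F$, put

$$
q_i=\max\bigl(2,\ \#\{0\le n\le d:\ n\equiv i\}\bigr),\qquad v_i(\Lambda)=\min\bigl(w_i(\Lambda),\,q_i\bigr).
$$

The numbers $v_i(\Lambda)$ determine $\Lambda\cap[0,d]$. By (b), they therefore determine $\Lambda$ within $\mathcal F$. Their sum is at most $g$, so

$$
|\mathcal F|\,x^g\ \le\ W:=\sum_{\Lambda\in\mathcal F}\ \prod_{i=1}^{m-1}x^{v_i(\Lambda)}.
$$

It suffices to show that $W\le54$.

*Step 2: confine each letter to an interval.* Let $\{i,j\}$ be a $d$-pair. The reflection $n\mapsto d-n$ matches the integers of $[0,d]$ congruent to $i$ with those congruent to $j$. So $q_i=q_j$; call this number $q$. We claim that

$$
v_i(\Lambda)+v_j(\Lambda')\ge q\qquad\text{for all }\Lambda,\Lambda'\in\mathcal F. \tag{4}
$$

This is trivial if $q=2$. Otherwise there are exactly $q$ integers $n\equiv i$ in $[0,d]$. Of these, $v_i(\Lambda)$ satisfy $n\notin\Lambda$, and $v_j(\Lambda')$ satisfy $d-n\notin\Lambda'$. By (c), each of them satisfies at least one of the two conditions. This proves (4).

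By (4), the minima of $v_i$ and of $v_j$ over $\mathcal F$ have sum at least $q$, and both minima are positive. So there are positive integers $a,b$ with $a+b=q$ such that every member of $\mathcal F$ has

$$
v_i\in I_i:=\{a,\dots,a+b\},\qquad v_j\in I_j:=\{b,\dots,a+b\}.
$$

For a residue $i$ in no $d$-pair, put $I_i=\{1,\dots,q_i\}$. For every residue, write $z_i=\sum_{n\in I_i}x^n$, and note that $z_i<x/(1-x)<2$.

*Step 3: the case $d\ge3m$.* Here every $q_i$ is at least $3$. Put $h_a=x^a+x^{a+1}+\dots+x^{2a}$. This sequence decreases for $a\ge1$, since

$$
h_a-h_{a+1}=x^a(1-x^{a+1}-x^{a+2})\ge x^a(1-x^2-x^3)>0.
$$

For each $d$-pair we have $a,b\ge1$ and $a+b\ge3$. So, by (1),

$$
z_iz_j=x^{a+b}(1+\dots+x^b)(1+\dots+x^a)=h_ah_b\le h_1h_2=1.
$$

Thus $W\le\prod_iz_i\le2^3$.

*Step 4: the case $d<3m$.* Here every $q_i$ is $2$ or $3$. The two intervals of a $d$-pair are either both $\{1,2\}$, or are $\{2,3\}$ and $\{1,2,3\}$. Define

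$$
p_i=\begin{cases}4/5&\text{if }I_i=\{2,3\},\\ 1&\text{if }I_i=\{1,2\},\\ 5/4&\text{if }I_i=\{1,2,3\}.\end{cases}
$$

Then $p_ip_j=1$ for every $d$-pair, so $\prod_ip_i\le(5/4)^3<2$.

Now regroup the residues into $f$-pairs. No $\Lambda\in\mathcal F$ has $v_i=v_j=1$ on an $f$-pair $\{i,j\}$. If it did, it would contain $m+i$ and $m+j$, and hence $2m+i+j$. This number is congruent to $f$ and is less than $4m-1\le f+m$, so it is at most $f$. Adding a multiple of $m$ would then give $f\in\Lambda$.

Let $Z_{ij}$ be the sum of $x^{\alpha+\beta}$ over all $(\alpha,\beta)\in I_i\times I_j$ other than $(1,1)$. The following table lists all six possibilities up to symmetry, and shows that $Z_{ij}\le p_ip_j$.

| $I_i$ | $I_j$ | $Z_{ij}$ | $p_ip_j$ |
|---|---|---|---|
| $\{2,3\}$ | $\{1,2,3\}$ | $(x^2+x^3)(x+x^2+x^3)=1$ | $1$ |
| $\{2,3\}$ | $\{2,3\}$ | $(x^2+x^3)^2<0.53$ | $0.64$ |
| $\{2,3\}$ | $\{1,2\}$ | $(x^2+x^3)(x+x^2)<0.793$ | $0.8$ |
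| $\{1,2\}$ | $\{1,2\}$ | $(x+x^2)^2-x^2<0.77$ | $1$ |
| $\{1,2\}$ | $\{1,2,3\}$ | $(x+x^2)(x+x^2+x^3)-x^2<1.08$ | $1.25$ |
| $\{1,2,3\}$ | $\{1,2,3\}$ | $(x+x^2+x^3)^2-x^2<1.48$ | $1.5625$ |

The first row is (1). In the other rows, $Z_{ij}$ is a polynomial in $x$ with nonnegative coefficients, and the bound comes from substituting $0.66$ for $x$.

Each of the at most three residues in no $f$-pair has $z_i<2<3p_i$. Therefore

$$
W\ \le\prod_{f\text{-pairs }\{i,j\}}Z_{ij}\ \prod_{i\text{ in no }f\text{-pair}}z_i\ \le\ 3^3\prod_ip_i\ <\ 54. \qquad∎
$$

**Proof of the upper bound in Theorem B.** By (3), the number $s_g+\hat n_g$ is the total size of the classes with $f\ge3m-1$. By Lemma 1 there are at most $\exp(O(g^{2/3}\log g))$ such classes. By Lemma 2 each has at most $54\,r^g$ members. This completes the proof of Theorem B, and hence of Theorem A. ∎

## 5. A consequence

Zhai's theorem follows, with the base $r'$ in Zhu's error estimate [12, Theorem 1.6] improved to $r$.

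**Corollary.** *Let $S=\frac{\varphi}{\sqrt5}\bigl(1+\sum_{g\ge3}s_g\varphi^{-g}\bigr)$. Then $\limsup_{g\to\infty}|n_g-S\varphi^g|^{1/g}\le r$.*

**Proof.** Since $t_0=t_1=1$ and $t_2=2$, the definition of $s_g$ gives

$$
\sum_{g\ge0}t_gy^g=\frac{1+\sum_{g\ge3}s_gy^g}{1-y-y^2}.
$$

By Theorem B the numerator is holomorphic in the disc $|y|<x$. The only pole of the quotient in this disc is a simple pole at $1/\varphi$, and subtracting $S/(1-\varphi y)$ removes it. Hence $\limsup|t_g-S\varphi^g|^{1/g}\le r$. Finally, $n_g=t_g+\hat n_g$ and $\hat n_g^{1/g}\to r$. ∎

## References

1. R. Bacher, *Generic numerical semigroups*, arXiv:2105.04200 (2021).
2. D. J. Kleitman and K. J. Winston, *On the number of graphs without 4-cycles*, Discrete Math. 41 (1982), 167–172.
3. E. Kunz, *Über die Klassifikation numerischer Halbgruppen*, Regensburger Mathematische Schriften 11, 1987.
4. S. Li, *Counting numerical semigroups by Frobenius number, multiplicity, and depth*, arXiv:2208.14587 (2022).
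5. M. Liu, *Genus monotonicity for numerical semigroups*, arXiv:2611.38230 (2026).
6. J. C. Rosales, P. A. García-Sánchez, J. I. García-García and M. B. Branco, *Systems of inequalities and numerical semigroups*, J. London Math. Soc. 65 (2002), 611–623.
7. W. Samotij, *Counting independent sets in graphs*, European J. Combin. 48 (2015), 5–18.
8. A. A. Sapozhenko, *On the number of independent sets in extenders*, Diskret. Mat. 13 (2001), 56–62.
9. J. C. Rosales and P. A. García-Sánchez, *Numerical Semigroups*, Developments in Mathematics 20, Springer, 2009.
10. A. Zhai, *Fibonacci-like growth of numerical semigroups of a given genus*, Semigroup Forum 86 (2013), 634–662.
11. Y. Zhao, *The bipartite swapping trick on graph homomorphisms*, SIAM J. Discrete Math. 25 (2011), 660–680.
12. D. G. Zhu, *Sub-Fibonacci behavior in numerical semigroup enumeration*, Combinatorial Theory 3 (2023); arXiv:2202.05755.
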